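\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareRobustCommand{\qbinom}{\genfrac[]{0pt}{}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{res}{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{A short proof of the unification of the ADO and colored Jones polynomials of a knot}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willetts showed that the colored Jones polynomials of a knot determine its ADO polynomials, by constructing a two-variable invariant that specializes to both families. We give a short proof of his theorem. Convergence, topological invariance and the colored Jones specialization all follow from one divisibility property, which is seen by walking along the knot. The specialization at a $2r$-th root of unity follows by raising two commutation relations of the braiding to the $r$-th power. The proof uses no universal invariant, no completed quantum group, no factorization of $R$-matrix coefficients and no Melvin--Morton--Rozansky theorem. The holonomy of the unified invariant and of the ADO polynomials is recovered as well.
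\end{abstract}

\section{Introduction}

\paragraph{Main results:}
Quantum $\mathfrak{sl}_2$ attaches two sequences of polynomials to a knot $\cK\subset S^3$. The modules of dimension $r$ at $q=\zeta_{2r}=e^{i\pi/r}$ give the invariants $\ADO_r(A,\cK)$ of Akutsu, Deguchi and Ohtsuki \cite{ADO,CGP14}. The simple modules of dimension $n+1$ at generic $q$ give the colored Jones polynomials $J_n(q^2,\cK)$. The first sequence determines the second \cite{CGP15}, and Willetts \cite{W} established the converse. The three results below are his, and this paper gives them a simpler proof.

All invariants take the value $1$ on the unknot. The Alexander polynomial is normalized by $\Delta_\cK(t)=\Delta_\cK(t^{-1})$ and $\Delta_\cK(1)=1$. Knots have framing $0$, except in Remark~\ref{rem:framing}, which treats the other framings.

\begin{res}
The sequence $(J_n(q^2,\cK))_{n\ge1}$ determines the sequence $(\ADO_r(A,\cK))_{r\ge1}$, by a formula that is the same for all knots.\\
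(Detailed version: Theorem~\ref{thm:map}.)
\end{res}

This comes from an invariant that contains both sequences.

\begin{res}
There is a knot invariant $F_\infty(q,A,\cK)$, with values in a completion of $\Z[q^{\pm1},A^{\pm1}]$, such that for all $r\ge1$ and $n\ge0$
\[
F_\infty(\zeta_{2r},A,\cK)=\frac{\ADO_r(A,\cK)}{\Delta_\cK(A^{2r})},
\qquad F_\infty(q,q^n,\cK)=J_n(q^2,\cK).
\]
(Detailed version: Theorems~\ref{thm:ado} and~\ref{thm:jones}.)
\end{res}

By Garoufalidis and L\^e \cite{GL}, the sequence $J_n$ satisfies a nontrivial linear recurrence with coefficients polynomial in $q^{\pm1}$ and $q^{2n}$.

\begin{res}
Every such recurrence is also satisfied by $F_\infty$ and, at $q=\zeta_{2r}$, by $\ADO_r$.\\
(Detailed version: Theorem~\ref{thm:hol}.)
\end{res}

\paragraph{Summary of the paper:}
Section~\ref{sec:defs} recalls that $J_n$ and $\ADO_r$ are truncations of one state sum. The full sum is $F_\infty$, and we study it through two observations.

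The first is that a state containing the label $m$ has weight divisible by $\prod_{j<m}(A^2-q^{2j})$, because the label must come back down to $0$ along the knot (Lemma~\ref{lem:walk}). Hence the sum converges, and it is the limit of the Lagrange interpolation polynomials of the $J_n$. In particular it is a knot invariant.

The second is that, at $q=\zeta_{2r}$, a braid conjugates the operators $F^r$ on the tensor factors by its Burau matrix (Lemma~\ref{lem:burau}). The ADO module is obtained by setting these operators to zero. Doing so one operator at a time multiplies the trace by the linear factors of a determinant (Lemma~\ref{lem:trace}), and this determinant is the Alexander polynomial.

In \cite{W}, invariance is proved by placing the universal invariant in a completed integral form of quantum $\mathfrak{sl}_2$. The passage from the $J_n$ to $F_\infty$ relies on Habiro's study of such completions \cite{Hab07}. At roots of unity every $R$-matrix coefficient is factored by splitting its indices modulo $r$, and the extra factor is identified by the Melvin--Morton--Rozansky theorem \cite{BG}. The closest proof to ours is that of Martel and Willetts \cite{MW}, who replaced this last step by the Burau representation. They take from \cite{W} both the invariant and the factorization of coefficients. They then filter the braid representation and identify each layer with the tensor product of the ADO representation and a symmetric power of the Burau representation. Here the first observation replaces the construction of \cite{W}, and the second replaces the factorization and the analysis of the layers. Our only inputs are the standard $R$-matrix definitions of $J_n$ and $\ADO_r$, and Burau's formula for $\Delta_\cK$.

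Several ideas have other precedents. Garoufalidis and Wheeler \cite{GW}, and Fang and Zhou \cite{FZ} for $\mathfrak{sl}_n$, obtain expansions to all orders at roots of unity, which we do not attempt. The completion we use appears in both papers, and in \cite{GW} invariance is also deduced from the colored Jones values. That the $J_n$ have an integral interpolation goes back to Habiro \cite{Hab08}; see also Anghel \cite{An}. Lemma~\ref{lem:walk} sharpens the known facts that, for a knot, large labels do not contribute at $A=q^n$ \cite{GW,FZ} and contribute only to high order near $q=A=1$ \cite{Park}. The use of the Burau matrix in this state sum is due to Rozansky \cite{Roz}. Conjugating central $r$-th powers by the $R$-matrix is the starting point of Kashaev and Reshetikhin \cite{KR}. Lemma~\ref{lem:trace} is a variant of the Koszul proof of MacMahon's master theorem, for which see \cite{HL}.

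\section{The ADO and colored Jones invariants for knots}\label{sec:defs}

\subsection{The braiding from quantum algebra}

Put $\Lambda=\Z[q^{\pm1},A^{\pm1}]$ and write $A=q^\alpha$ formally. We use $\{x\}=q^x-q^{-x}$, $[x]=\{x\}/\{1\}$ and the symmetric quantum binomials $\qbinom bk\in\Z[q^{\pm1}]$. Set
\[
P_m=\prod_{j=0}^{m-1}\{\alpha-j\}=(\text{a unit of }\Lambda)\cdot\prod_{j=0}^{m-1}(A^2-q^{2j}).
\]
The Verma module $V$ of highest weight $\alpha$ has a basis $v_0,v_1,\dots$ with
\[
Fv_a=v_{a+1},\qquad Kv_a=Aq^{-2a}v_a,\qquad Ev_a=[a][\alpha-a+1]\,v_{a-1}.
\]
We take the coproduct $F\mapsto F\otimes1+K^{-1}\otimes F$, $E\mapsto1\otimes E+E\otimes K$, whose $R$-matrix is
\[
R=q^{H\otimes H/2}\sum_{k\ge0}q^{k(k-1)/2}\,\frac{\{1\}^k}{[k]!}\,E^k\otimes F^k
\]
(see \cite{Oh}, and \cite{JK} for Verma modules). Let $c$ be $q^{-\alpha^2/2}R$ followed by the flip of the two factors. Explicitly,
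\begin{align}
c(v_b\otimes v_a)&=\sum_{k=0}^b q^{k(k-1)/2+2(a+k)(b-k)}A^{-a-b}\qbinom bk\frac{P_b}{P_{b-k}}\;v_{a+k}\otimes v_{b-k},\label{eq:c}\\
c^{-1}(v_a\otimes v_b)&=\sum_{k=0}^b(-1)^kq^{-k(k-1)/2-2ab}A^{a+b}\qbinom bk\frac{P_b}{P_{b-k}}\;v_{b-k}\otimes v_{a+k}.\label{eq:cinv}
\end{align}
The operators $F$, $K^{\pm1}$ and $c^{\pm1}$ have entries in $\Lambda$, so we regard $V$ as a free $\Lambda$-module. The braid group on $N$ strands acts on $V^{\otimes N}$, with $\sigma_i$ acting by $c$ on the factors $i$ and $i+1$. We will use the relations
\begin{equation}\label{eq:rel}
c\,(F\otimes1+K^{-1}\otimes F)=(F\otimes1+K^{-1}\otimes F)\,c,
\qquad c\,(1\otimes F)=(F\otimes K^{-1})\,c.
\end{equation}
The first says that the braiding commutes with the action of $F$. The second holds because replacing $a$ by $a+1$ in \eqref{eq:c} multiplies the $k$-th coefficient by $A^{-1}q^{2(b-k)}$, the eigenvalue of $K^{-1}$ on $v_{b-k}$.

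\subsection{Formulas on a closed braid}

Fix a diagram of a braid $\beta$, with $N$ strands and writhe $w$, whose closure is the knot $\cK$. The permutation of $\beta$ is an $N$-cycle, so the integer
\[
e=N-1-w
\]
is even. Closing all strands but the first gives a long knot. Cut the strands of $\beta$ into edges at all crossings.

\begin{defn}
A \emph{state} $\xi$ labels the edges by nonnegative integers, subject to two rules.
\begin{itemize}
\item At each crossing the labels are those of a term of \eqref{eq:c} or \eqref{eq:cinv}, according to the sign. Thus one strand goes from $b$ to $b-k$ and the other from $a$ to $a+k$.
\item The bottom and the top of $\beta$ carry the same labels $(a_1,\dots,a_N)$, and $a_1=0$.
\end{itemize}
The \emph{weight} $W(\xi)\in\Lambda$ is the product of the coefficients of these terms. The \emph{degree} is $|\xi|=a_2+\dots+a_N$, and the \emph{height} $h(\xi)$ is the largest label of any edge. We define the finite sums
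\[
Z_m=\sum_{h(\xi)<m}q^{-2|\xi|}\,W(\xi).
\]
\end{defn}

By definition, $J_n$ and $\ADO_r$ are the scalars by which the $0$-framed long knot acts on a module $V/F^mV$, with a pivotal element $K^p$. For $J_n$ one takes $A=q^n$, $m=n+1$ and $p=1$. For $\ADO_r$ one takes $q=\zeta_{2r}$, $m=r$ and $p=1-r$ \cite{CGP14,W}. In both cases the braiding of the quotient is $q^{\alpha^2/2}c$, with the terms having an index $\ge m$ dropped, and $K^p$ acts on $v_a$ by $A^pq^{-2a}$.

Taking the partial quantum trace of $\beta$ and applying it to $v_0$ therefore gives the scalar $q^{w\alpha^2/2}A^{p(N-1)}Z_m$. The two-strand braid $\sigma_1$ has only the zero state, so the twist is $q^{\alpha^2/2}A^p$. Dividing by the $w$-th power of the twist, we get
\begin{equation}\label{eq:defs}
J_n(q^2,\cK)=A^eZ_{n+1}\big|_{A=q^n},\qquad
\ADO_r(A,\cK)=A^{(1-r)e}Z_r\big|_{q=\zeta_{2r}}.
\end{equation}
In particular $J_0=1$. As in \cite{W}, the second formula is taken as the definition when $r=1$, and gives $\ADO_1=1$.

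We also need the Alexander polynomial. Let $B=B(s)$ be the image of $\beta$ in the $N$-dimensional representation in which $\sigma_i$ acts on the coordinates $i,i+1$ by
\begin{equation}\label{eq:block}
\begin{pmatrix}1-s^2&s\\ s&0\end{pmatrix}
\end{equation}
and fixes the others. Up to diagonal conjugation, this is the unreduced Burau representation at $t=s^2$. Burau's formula, in the normalized form of \cite[Theorem~2]{Ka}, says that $\Delta_\cK(s^2)$ is $s^{1-N-w}$ times the minor of $1-B$ omitting the last row and column. The vector $u=(1,s,\dots,s^{N-1})^T$ is fixed by $B$ and $B^T$, so the adjugate of $1-B$ is a multiple of $uu^T$. Hence that minor is $s^{2N-2}$ times the one omitting the first row and column. Writing $B'$ for $B$ without its first row and column, we have
\begin{equation}\label{eq:alex}
\Delta_\cK(s^2)=s^e\det(1-B').
\end{equation}

\section{The unified series of a braid}

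\subsection{Completion and convergence}

Let $\Lambda_r=\Z[\zeta_{2r}][A^{\pm1}]$, and define
\[
\hL=\varprojlim_m\Lambda/(P_m),\qquad
\hL_r=\varprojlim_m\Lambda_r/\big((A^{2r}-1)^m\big).
\]
These rings contain $\Lambda$ and $\Lambda_r$ respectively, as one sees from degrees in $A$. The substitution $A=q^n$, for $n\ge0$, kills $P_{n+1}$. The substitution $q=\zeta_{2r}$ sends $P_{rm}$ to a unit times $(A^{2r}-1)^m$. So they extend to continuous ring morphisms $\hL\to\Z[q^{\pm1}]$ and $\hL\to\hL_r$. We call an element of $\hL$ \emph{even} if it is a limit of elements of $\Z[q^{\pm1},A^{\pm2}]$.

\begin{lemma}\label{lem:walk}
The weight of a state of height $m$ is divisible by $P_m$ and lies in $\Z[q^{\pm1},A^{\pm2}]$.
\end{lemma}

\begin{proof}
The long knot runs through every edge. Follow it from an edge labeled $m$ to its last edge, which is labeled $0$. For each $j$ with $0\le j<m$, we meet a crossing where our label drops from some $b>j$ to $b-k\le j$. The coefficient of that crossing contains $\{\alpha-j\}$ as one of the factors of $P_b/P_{b-k}$. Different values of $j$ give different factors of $W(\xi)$, so their product $P_m$ divides $W(\xi)$.

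In the coefficient of a crossing, all exponents of $A$ have the parity of $a+b+k$. This is also the parity of the change, at that crossing, of $\sum_i i\cdot(\text{label in position }i)$. These changes add up to zero from the bottom of the braid to the top.
\end{proof}

Only finitely many states have a given height, so the following makes sense.

\begin{defn}
The \emph{unified series} of $\beta$ is the even element
\[
F_\infty(q,A,\beta)=A^e\sum_\xi q^{-2|\xi|}W(\xi)\ \in\hL .
\]
It is congruent to $A^eZ_m$ modulo $P_m$, for every $m$.
\end{defn}

\subsection{Evaluation at a root of unity}

In this subsection $q=\zeta=\zeta_{2r}$ and $s=A^{-r}$. Identify $V^{\otimes N}$ with $\Lambda_r[x_1,\dots,x_N]$ by sending $v_{a_1}\otimes\dots\otimes v_{a_N}$ to $x_1^{a_1}\cdots x_N^{a_N}$. Multiplication by $y_i=x_i^r$ is then the operator $F^r$ on the $i$-th factor. We let $B$ act on the $\Lambda_r$-span of $y_1,\dots,y_N$.

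\begin{lemma}\label{lem:burau}
For $y$ in this span and $f\in V^{\otimes N}$, we have $\beta(yf)=B(y)\,\beta(f)$.
\end{lemma}

\begin{proof}
The operators $X=F\otimes1$ and $X'=K^{-1}\otimes F$ satisfy $X'X=\zeta^2XX'$. Since $\zeta^2$ is a primitive $r$-th root of unity, the quantum binomial theorem gives $(X+X')^r=X^r+X'^r$. Moreover $K^{-r}$ is the scalar $s$. Raising the relations \eqref{eq:rel} to the $r$-th power therefore gives
\[
c\,(y_1+sy_2)\,c^{-1}=y_1+sy_2,\qquad c\,y_2\,c^{-1}=sy_1 .
\]
Hence $c\,y_1\,c^{-1}=(1-s^2)y_1+sy_2$, and conjugation by $c$ acts on $y_1,y_2$ by the matrix \eqref{eq:block}. The statement follows for the generators $\sigma_i^{\pm1}$, and so for their products.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $M$ be a polynomial ring in finitely many variables over an integral domain, graded by total degree, and let $Y$ be the span of the $r$-th powers of the variables. Let $T\colon M\to M$ and $C\colon Y\to Y$ be linear maps such that $T$ preserves degrees and
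\[
T(yf)=C(y)\,T(f)\qquad(y\in Y,\ f\in M).
\]
For a graded quotient $Q$ of $M$ on which $T$ acts, put $\chi(Q)=\sum_{d\ge0}\tr(T\mid Q_d)\,z^d$. Then, as formal power series in $z$,
\[
\chi(M/YM)=\det(1-z^rC)\,\chi(M).
\]
\end{lemma}

\begin{proof}
Extend the scalars to an algebraically closed field. Choose a basis $\ell_1,\ell_2,\dots$ of $Y$ in which $C$ is triangular, say $C(\ell_i)\equiv\lambda_i\ell_i$ modulo $\ell_1,\dots,\ell_{i-1}$. Then $T$ acts on $Q^{(i)}=M/(\ell_1,\dots,\ell_i)$. The ring $M$ is free over the polynomial ring in the $\ell_i$, with basis the monomials whose exponents are all less than $r$. Thus we have exact sequences
\[
0\longrightarrow Q^{(i-1)}\xrightarrow{\ \ell_i\ }Q^{(i-1)}\longrightarrow Q^{(i)}\longrightarrow0 .
\]
The first map raises degrees by $r$, and $T(\ell_if)=\lambda_i\ell_iT(f)$ in $Q^{(i-1)}$. Additivity of the trace gives $\chi(Q^{(i)})=(1-\lambda_iz^r)\,\chi(Q^{(i-1)})$. Now take the product over $i$.
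\end{proof}

\begin{thm}\label{thm:ado}
For every $r\ge1$, the following holds in $\hL_r$:
\[
F_\infty(\zeta_{2r},A,\beta)=\frac{\ADO_r(A,\cK)}{\Delta_\cK(A^{2r})}.
\]
\end{thm}

\begin{proof}
Let $M=\Lambda_r[x_2,\dots,x_N]$ and $T(f)=\beta(f)|_{x_1=0}$. By Lemma~\ref{lem:burau}, the hypothesis of Lemma~\ref{lem:trace} holds with $C=B'$. Expanding the diagonal entries of $T$ as sums over states shows that $\chi(M)=\sum_\xi z^{|\xi|}W(\xi)$.

By Lemma~\ref{lem:burau} again, each $\sigma_i^{\pm1}$ preserves the ideal $(y_1,\dots,y_N)$. On the quotient $(V/F^rV)^{\otimes N}$ it acts by \eqref{eq:c} or \eqref{eq:cinv} with the terms having an index $\ge r$ dropped. So $\chi(M/YM)$ is the same sum, restricted to the states of height less than $r$. Lemma~\ref{lem:trace} reads
\[
\sum_{h(\xi)<r}z^{|\xi|}W(\xi)=\det(1-z^rB')\sum_\xi z^{|\xi|}W(\xi).
\]
By Lemma~\ref{lem:walk}, the coefficient of $z^d$ in the last series tends to $0$ in $\hL_r$ as $d\to\infty$. We may therefore substitute $z=\zeta^{-2}$, for which $z^r=1$, and obtain
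\[
Z_r=\det(1-B')\,A^{-e}F_\infty(\zeta,A,\beta).
\]
Multiply by $A^{(1-r)e}=A^es^e$. By \eqref{eq:defs} and \eqref{eq:alex}, the result is
\[
\ADO_r(A,\cK)=\Delta_\cK(s^2)\,F_\infty(\zeta,A,\beta).
\]
Finally, $\Delta_\cK(s^2)=\Delta_\cK(A^{2r})$ is congruent to $1$ modulo $A^{2r}-1$, so it is a unit of $\hL_r$.
\end{proof}

\section{Invariance and the colored Jones polynomials}

\subsection{Invariance by interpolation}

\begin{lemma}\label{lem:interp}
An even element $G\in\hL$ with $G(q,q^n)=0$ for all $n\ge0$ is zero.
\end{lemma}

\begin{proof}
Represent $G$ modulo $P_m$ by $g\in\Z[q^{\pm1}][A^{\pm2}]$. Then $g$ vanishes at the $m$ distinct points $A^2=1,q^2,\dots,q^{2m-2}$ of an integral domain, so $P_m$ divides $g$.
\end{proof}

\begin{thm}\label{thm:jones}
The series $F_\infty(q,A,\beta)$ is the unique even element of $\hL$ whose value at $A=q^n$ is $J_n(q^2,\cK)$ for every $n\ge0$. In particular it depends only on $\cK$, and we denote it by $F_\infty(q,A,\cK)$.
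\end{thm}

\begin{proof}
We have $F_\infty\equiv A^eZ_{n+1}$ modulo $P_{n+1}$, and $P_{n+1}$ vanishes at $A=q^n$. So the values are given by \eqref{eq:defs}. Uniqueness is Lemma~\ref{lem:interp}.
\end{proof}

Every knot is a closed braid, so Result~2 is proved. The next two remarks put it in the exact form given in \cite{W}.

\begin{rem}
The ring used in \cite{W} is $\varprojlim\Lambda/I_m$, where $I_m$ is generated by all the $P_m(q,q^lA)$ with $l\in\Z$. Since $P_m\in I_m$, there is a natural morphism from $\hL$ to that ring. It commutes with both kinds of evaluation, because these are continuous and agree on $\Lambda$. Hence the image of $F_\infty$ is a knot invariant with the same two specializations. This image is Willetts's series: his basis of $V$ is a diagonal rescaling of ours, and a rescaling does not change the weight of any state.
\end{rem}

\begin{rem}\label{rem:framing}
For a knot of framing $f$, multiply $F_\infty$ by $(q^{\alpha^2/2}A)^f$, treating $q^{\alpha^2/2}$ as a formal symbol. The value at $A=q^n$ becomes $q^{fn^2/2+fn}J_n(q^2,\cK)$. The framed ADO invariant is the $0$-framed one times $(\zeta_{2r}^{\alpha^2/2}A^{1-r})^f$. In terms of the framed invariants, Theorem~\ref{thm:ado} thus reads $F_\infty(\zeta_{2r},A,\cK)=A^{rf}\ADO_r(A,\cK)/\Delta_\cK(A^{2r})$.
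\end{rem}

\subsection{From the colored Jones polynomials to the ADO polynomials}

For $m\ge1$, let $L_m(q,A)\in\Q(q)[A^2]$ be the Lagrange polynomial, of degree less than $m$ in $A^2$, that takes the value $J_n(q^2,\cK)$ at $A^2=q^{2n}$ for $0\le n<m$.

\begin{thm}\label{thm:map}
The polynomials $L_m$ have coefficients in $\Z[q^{\pm1}]$ and converge to $F_\infty(q,A,\cK)$. For every $r\ge1$, we have in $\hL_r$
\[
\ADO_r(A,\cK)=\lim_{m\to\infty}\frac{L_m(\zeta_{2r},A)}{L_m(-1,A^r)} .
\]
\end{thm}

\begin{proof}
The polynomial $\prod_{j<m}(A^2-q^{2j})$ is monic in $A^2$, with invertible constant term. So $A^eZ_m$ is congruent modulo $P_m$ to an element of $\Z[q^{\pm1}][A^2]$ of degree less than $m$ in $A^2$. By Theorem~\ref{thm:jones} this element is $L_m$. Hence $L_m\equiv F_\infty$ modulo $P_m$.

Theorem~\ref{thm:ado} for $r=1$ gives $\Delta_\cK(A^2)\,L_m(-1,A)\equiv1$ modulo $(A^2-1)^m$. Replacing $A$ by $A^r$, we see that $L_m(-1,A^r)$ is a unit of $\hL_r$ and that its inverse tends to $\Delta_\cK(A^{2r})$. The formula now follows from Theorem~\ref{thm:ado}.
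\end{proof}

Since $J_0=1$ and $\Lambda_r\subset\hL_r$, this proves Result~1.

\paragraph{Application: holonomy.}
The recurrences of \cite{GL} pass to the other invariants as follows. For the ADO invariants of links, see \cite{BDGG}.

\begin{thm}\label{thm:hol}
Let $g_0,\dots,g_d\in\Z[q^{\pm1},X]$ satisfy $\sum_ig_i(q,q^{2n})\,J_{n+i}(q^2,\cK)=0$ for all $n\ge1$. Then
\[
\sum_ig_i(q,A^2)\,F_\infty(q,q^iA,\cK)=0,
\qquad
\sum_ig_i(\zeta_{2r},A^2)\,\ADO_r(\zeta_{2r}^iA,\cK)=0\quad(r\ge1).
\]
\end{thm}

\begin{proof}
The shift $A\mapsto qA$ sends $P_{m+1}$ to a multiple of $P_m$, so it extends continuously to $\hL$. The first sum is thus an even element $G\in\hL$, and $G(q,q^n)=0$ for $n\ge1$. Now $G(q,1)$ and $G(q,q^n)$ are two values of one Laurent polynomial, namely a representative of $G$ modulo $P_{n+1}$. So $q^n-1$ divides $G(q,1)$ for every $n\ge1$, which forces $G(q,1)=0$. By Lemma~\ref{lem:interp}, $G=0$.

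For the second identity, set $q=\zeta_{2r}$, multiply by $\Delta_\cK(A^{2r})$, which is fixed by $A\mapsto\zeta_{2r}A$, and apply Theorem~\ref{thm:ado}.
\end{proof}

After the $g_i$ are divided by their common factors in $\Z[q^{\pm1}]$, a nontrivial recurrence stays nontrivial at every $q=\zeta_{2r}$.

\section{A computation}

\paragraph{The trefoil knot:}
Take $\beta=\sigma_1^3$, so that $N=2$, $w=3$ and $e=-2$. There is exactly one state of each degree $i$, and it has height $i$. Formula \eqref{eq:c} gives
\[
F_\infty(q,A,3_1)=A^{-2}\sum_{i\ge0}u_i,\qquad u_i=q^{i(i-5)/2}A^{-3i}P_i .
\]
At $A=q$ only $u_0$ and $u_1$ survive, and we find the Jones polynomial $q^{-2}+q^{-6}-q^{-8}$.

At $q=\zeta_{2r}$, with $s=A^{-r}$, one has $u_{i+r}=(s^2-s^4)\,u_i$. The ratio $s^2-s^4$ is the lower right entry of the cube of \eqref{eq:block}, that is, $B'$. Summing the geometric series,
\[
F_\infty(\zeta_{2r},A,3_1)=\frac{A^{-2}\sum_{i<r}u_i}{1-s^2+s^4}
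=\frac{A^{2r-2}\sum_{i<r}u_i}{A^{2r}-1+A^{-2r}}
=\frac{\ADO_r(A,3_1)}{\Delta_{3_1}(A^{2r})}.
\]

\end{document}
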